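\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[a4paper]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\Rs}{{\mathcal R}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\K}{{\mathsf K}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defini}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Beurling-Landau densities in high dimension]{Sharp Beurling-Landau densities on compact manifolds of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the density of an interpolating or Marcinkiewicz-Zygmund (M-Z) family for the Laplace eigenfunctions of a compact $m$-dimensional manifold depends on its condition number $\kappa$. An interpolating family has upper density at most $\big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\big)^2+O(m^{-c})$, and the main term is attained by weighted families on every manifold. An M-Z family has lower density at least $(1+\kappa^{-1/2})^2-O(m^{-c})$, and the order $\kappa^{-1/2}$ of the gap is optimal.
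\end{abstract}

\maketitle

\section*{Introduction}
Fix a closed connected smooth Riemannian manifold $M$ of dimension $m\geq2$, and an orthonormal basis $\{\phi_i\}$ of $L^2(M)$ made of real eigenfunctions, $\Delta_M\phi_i=-\lambda_i^2\phi_i$. We write
\[
E_L=\operatorname{span}\{\phi_i:\lambda_i\leq L\},\qquad k_L=\dim E_L.
\]
Ortega-Cerd\`a and Pridhnani \cite{OP} proved that M-Z families for these spaces satisfy $D^-\geq1$ and that interpolating families satisfy $D^+\leq1$. This is the analogue of Landau's theorem \cite{Lan}, and it extends the result of Marzo \cite{Mar} for the sphere. Neither bound takes into account the condition number $\kappa$ of the family, that is, the ratio of the two constants in its defining inequalities.

At scale $1/L$ the space $E_L$ looks like the Paley-Wiener space of a ball, about which much has been learned recently. Ortega-Cerd\`a \cite{OC} and Wan \cite{Wan} showed that the ball has no Riesz basis of exponentials. By a theorem of Enstad and van Velthoven \cite{EV}, Landau's inequalities are therefore strict for the ball. Huang \cite{Hu1} carried this obstruction over to spaces of polynomials. The best explicit bound that we know for all $\kappa$ is \cite[Theorem 1.3]{Hu2}: a weighted exponential frame for the ball has normalized density at least
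\[
1+\exp(-75m^2\sqrt\kappa).
\]
The Fourier linear programming bound of \cite{Hu2} is better for $\kappa$ near $1$, but it never exceeds $4\kappa/(\kappa-1)^2$, so it gives nothing for $\kappa\geq3+2\sqrt2$. The sparsification theorem of Batson, Spielman and Srivastava \cite{BSS}, on the other hand, produces a gap of order $\kappa^{-1/2}$.

We show that in high dimension it is sparsification that gives the true size of the gap. Put
\[
\Theta(\kappa)=\left(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\right)^2.
\]
Our families may carry arbitrary positive weights. Those of \cite{OP} are the ones with equal weights.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $\Z$ be a triangular family in $M$.
\begin{enumerate}
\item[(a)] If $\Z$ is interpolating with condition number $\kappa$, then
\[
D^+(\Z)\leq\Theta(\kappa)+Cm^{-c}.
\]
\item[(b)] If $\Z$ is M-Z with condition number $\kappa$, then
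\[
D^-(\Z)\geq\left(1+\frac1{\sqrt\kappa}\right)^2-Cm^{-c}.
\]
\item[(c)] If in (b) the weights are equal and the separation constant is at least $m^{19/20}$, then
\[
\frac1{D^-(\Z)}\leq\Theta(\kappa)+Cm^{-c}.
\]
\end{enumerate}
\end{thm}

The mean spacing of a family of density $1$ is of order $m/L$, so the separation $m^{19/20}/L$ required in (c) is a vanishing fraction of it. The next result, a consequence of the barrier method, shows how precise these bounds are.

\begin{thm}\label{sharp}
For every $M$ and every $\kappa>1$ there is a weighted interpolating family with condition number $\kappa$ and $D^+\geq\Theta(\kappa)$. There is also a weighted M-Z family with condition number $\kappa$ and $D^-\leq1/\Theta(\kappa)$.
\end{thm}

Thus the largest density of an interpolating family is $\Theta(\kappa)+O(m^{-c})$, uniformly in $\kappa$ and in the manifold. For large $m$ and $2\leq\kappa\leq m^c$, the smallest density of an M-Z family exceeds $1$ by a quantity of exact order $\kappa^{-1/2}$. The proof goes through the Paley-Wiener space of the ball and gives the same bounds there.

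Two questions remain open. We do not know whether (c) holds for all M-Z families: for large $\kappa$ the gap in (b) is about $2/\sqrt\kappa$, against $4/\sqrt\kappa$ in Theorem \ref{sharp}. Also, Theorem \ref{main} gives nothing new in low dimension, or when $m$ is fixed and $\kappa\to\infty$.

The number $\Theta(\kappa)$ is the aspect ratio for which the edges of the Marchenko-Pastur law \cite{MP} have quotient $\kappa$. Our proof imitates the derivation of that law by the removal of one column, although nothing here is random. A frequency is removed by moving the spectrum slightly. In high dimension the frequencies that enter the ball during this motion hardly interact with the one that leaves. Moving the spectrum is an idea of Kozma, Nitzan and Olevskii \cite{KNO}, also used in \cite{Wan,Hu2}. The optimality of \cite{BSS} for graph sparsification was investigated by Srivastava and Trevisan \cite{ST}.

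Below, $\B$ is the closed unit ball of $\R^m$, $|\cdot|$ also denotes Lebesgue measure, and $\dd=|\B|/(2\pi)^m$. Inequalities between Hermitian matrices are meant in the sense of quadratic forms.

\section{Kernels and their scaling limits}
The reproducing kernel of $E_L$ is $K_L(z,w)=\sum_{\lambda_i\leq L}\phi_i(z)\phi_i(w)$. Given points $x_L\in M$, identify each tangent space isometrically with $\R^m$ and put $p_L(y)=\exp_{x_L}(y/L)$. H\"ormander's asymptotics \cite[Theorem 4.4]{Hor} (see also \cite{CH}) give
\begin{equation}\label{weyl}
L^{-m}K_L(p_L(y),p_L(y'))\longrightarrow k(y-y'),\qquad k(y)=\frac1{(2\pi)^m}\int_\B e^{i\xi\cdot y}d\xi,
\end{equation}
locally uniformly in $y,y'$ and uniformly in the choice of $x_L$. In particular $k_L\sim\dd\vol(M)L^m$.

Let $\beta$ be smooth on $[0,\infty)$, constant near $0$ and zero on $[1,\infty)$. The kernel
\[
K^\beta_L(z,w)=\sum_i\beta(\lambda_i/L)\phi_i(z)\phi_i(w)=-\int_0^1\beta'(r)K_{rL}(z,w)\,dr
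\]
satisfies \eqref{weyl} with $k$ replaced by the inverse Fourier transform $k_\beta$ of $\beta(|\xi|)$. By \cite[Theorem 2.1]{FM}, quoted in \cite[Lemma 1]{OP}, we also have for every $j$
\begin{equation}\label{decay}
|K_L^\beta(z,w)|\leq C_{j,\beta,M}\,L^m(1+Ld_M(z,w))^{-j}.
\end{equation}

\section{Definitions and Notations}
A triangular family $\Z$ assigns to each $L\geq1$ a finite set $\Z(L)=\{z_{Lj}\}_j\subset M$ and weights $w_{Lj}>0$. It has \emph{equal weights} if $w_{Lj}$ does not depend on $j$. It has \emph{separation constant} $s$ if $d_M(z_{Lj},z_{Lk})\geq s/L$ for $j\neq k$.

\begin{defini}
The family is \textbf{M-Z with condition number $\kappa$} if, for all large $L$ and all $f\in E_L$,
\[
\|f\|_2^2\leq\sum_jw_{Lj}|f(z_{Lj})|^2\leq\kappa\|f\|_2^2.
\]
It is \textbf{interpolating with condition number $\kappa$} if, for all large $L$ and all scalars $a_j$,
\[
\sum_j|a_j|^2\leq\Big\|\sum_ja_j\sqrt{w_{Lj}}\,K_L(z_{Lj},\cdot)\Big\|_2^2\leq\kappa\sum_j|a_j|^2.
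\]
\end{defini}

Taking the lower constants equal to $1$ only normalizes the weights. Each M-Z or interpolating family of \cite{OP} is of this form, with equal weights and some finite $\kappa$.

\begin{defini}
As in \cite{OP}, the upper density is
\[
D^+(\Z)=\limsup_{R\to\infty}\limsup_{L\to\infty}\max_{x\in M}\frac{\#(\Z(L)\cap B(x,R/L))}{k_L\vol(B(x,R/L))/\vol(M)}.
\]
The lower density $D^-(\Z)$ is defined with lower limits and a minimum. The weights play no role in the count.
\end{defini}

The denominator tends to $\dd\,|R\B|$ as $L\to\infty$. Most of our work takes place in the following finite model.

\begin{defini}
A \textbf{periodic system} consists of a lattice $\Gamma=(2\pi/T)\mathbb Z^m$, a set $\Lambda\subset\R^m$ of $n$ points, numbers $s_\lambda\geq0$, and the vectors
\[
v_\theta=(s_\lambda e^{i\theta\cdot\lambda})_{\lambda\in\Lambda}\in\mathbb C^n,\qquad\theta\in\Gamma.
\]
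For $t\in\R^m$ let $A_t=\Gamma\cap(t+\B)$, let $V_t$ be the matrix with columns $v_\theta$, $\theta\in A_t$, and let $G_t=V_tV_t^*$. The mean of $\#A_t$ over $t\in\R^m/\Gamma$ is $N=\dd T^m$. We put $D=n/N$, and we call $\sigma$ the mean of $\tr G_t/n$.

The system is \textbf{separated} if there is $\Lambda_0\subset\Lambda$, with $\#(\Lambda\setminus\Lambda_0)\leq N/m$, such that $s_\lambda$ is constant on $\Lambda_0$ and the points $\lambda+Tj$ ($\lambda\in\Lambda_0$, $j\in\mathbb Z^m$) are at mutual distances at least $m^{19/20}/2$.
\end{defini}

The \emph{dilation} $(T,\Lambda)\mapsto(rT,r\Lambda)$ keeps the same vectors and has the effect of replacing $\B$ by $r\B$. It multiplies $N$ and $\sigma$ by $r^m$. We write $U_t=\operatorname{diag}(e^{it\cdot\lambda})_{\lambda\in\Lambda}$.

\section{Interpolating and M-Z families}

\subsection{Extremal families}
The interpolating family below comes from the two-sided barrier argument of Youssef \cite{You}, which builds on \cite{BSS,SS}. We give the details because we need the weighted form with its exact constant.

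\begin{proof}[Proof of Theorem \ref{sharp}]
Averaging over the centre of the balls shows that $D^-(\Z)\leq\limsup\#\Z(L)/k_L$ and $D^+(\Z)\geq\liminf\#\Z(L)/k_L$. So it is enough to control the number of points. Fix $L$, write $k=k_L$, and put $v_x=K_L(x,\cdot)\neq0$. Then $\int_Mv_xv_x^*\,dV(x)=I$ on $E_L$.

By Carath\'eodory's theorem, $I$ is a finite positive combination of the $v_xv_x^*$. By \cite[Theorem 3.1]{BSS}, for each $d>1$ there is a positive combination of at most $\lceil dk\rceil$ of them that lies between $I$ and $\big(\frac{\sqrt d+1}{\sqrt d-1}\big)^2I$. The choice $d=1/\Theta(\kappa)$ gives the M-Z family.

Now let $p=\sqrt{\Theta(\kappa)}$, and for $0\leq i\leq p^2k$ set
\[
l_i=(1-p)\Big(1-\frac i{pk}\Big),\qquad u_i=(1+p)\Big(1+\frac i{pk}\Big).
\]
Starting from $A_0=0$, we construct $A_i=\sum_{j\leq i}w_jv_{x_j}v_{x_j}^*$ with $i$ eigenvalues in $(l_i,u_i)$ and with
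\[
\tr(u_i-A_i)^{-1}\leq k/u_0,\qquad\tr(l_i-A_i)^{-1}\geq k/l_0.
\]
Given $A_i$, put $S_0=(u_i-A_i)^{-1}$, $S=(u_{i+1}-A_i)^{-1}$, $P_0=(l_i-A_i)^{-1}$, $P=(l_{i+1}-A_i)^{-1}$ and $h=l_i-l_{i+1}$. Note that $PP_0>0$ and $P-P_0=hPP_0$. Define
\[
\mathcal U(x)=v_x^*Sv_x+\frac{v_x^*S^2v_x}{\tr S_0-\tr S},\qquad
\mathcal L(x)=v_x^*Pv_x-\frac{v_x^*P^2v_x}{\tr P-\tr P_0}.
\]
Suppose that $\mathcal U(x)\leq1/w\leq\mathcal L(x)$, and let $A_{i+1}=A_i+wv_xv_x^*$. Since $wv_x^*Sv_x<1<wv_x^*Pv_x$, no eigenvalue reaches $u_{i+1}$ and one new eigenvalue passes $l_{i+1}$. The Sherman-Morrison formula shows that both trace conditions persist.

It remains to find $x$. Since $\tr S_0-\tr S\geq(u_{i+1}-u_i)\tr S^2$, we have $\int\mathcal U\leq k/u_0+pk/(1+p)=k$. From $P^2=PP_0+hP^2P_0$ and $P\leq1/l_{i+1}$ we get
\[
\int\mathcal L\geq\tr P_0-\frac1h+\Big(h\tr PP_0-\frac1{l_{i+1}}\Big)\geq\frac k{l_0}-\frac1h=k,
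\]
because $h\tr PP_0\geq h(k-i)/(l_il_{i+1})\geq1/l_{i+1}$. Hence $0<\mathcal U(x)\leq\mathcal L(x)$ for some $x$.

After $\lfloor p^2k\rfloor$ steps, the Gram matrix of the vectors $\sqrt{w_j}v_{x_j}$ has its spectrum in $[(1-p)^2,(1+p)^2]$. The quotient of these endpoints is $\kappa$.
\end{proof}

\subsection{Reduction to periodic systems}
\begin{prop}\label{reduction}
Let $\eps=m^{-2}$.
\begin{enumerate}
\item[(i)] If $\Z$ is M-Z with condition number $\kappa$ and $D'>D^-(\Z)$, there is a periodic system with $D\leq D'$ and
\[
1-\eps\leq V_t^*V_t\leq\kappa+\eps\quad\text{for all }t.
\]
Under the hypotheses of Theorem \ref{main}(c) it can be taken separated.
\item[(ii)] If $\Z$ is interpolating with condition number $\kappa$ and $0<D'<D^+(\Z)$, there is a periodic system with $D\geq D'$ and
\[
1-\eps\leq G_t\leq4\kappa,\qquad\sum_{|\theta-t|\leq1-\eps}v_\theta v_\theta^*\leq\kappa+\eps\quad\text{for all }t.
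\]
\end{enumerate}
\end{prop}

\begin{proof}
We choose $\eps'$ small, then $T$ large, and finally $R$ much larger than $T$. Implied constants may depend on $M$, $\kappa$ and $\eps'$, but not on $T$ or $R$. Let $Q$ be the open cube $(-T/2,T/2)^m$.

(i) Fix $D^-(\Z)<D''<D'$. For suitable arbitrarily large $R$ there are $L\to\infty$ and points $x_L$ such that $B(x_L,R/L)$ contains at most $D''\dd|R\B|$ points of $\Z(L)$. Let $\nu_L=L^m\sum_jw_{Lj}\delta_{z_{Lj}}$. Testing the upper M-Z inequality on $K_L(x,\cdot)$ and using \eqref{weyl}, we get $\nu_L(B(x,1/L))=O(1)$ uniformly in $x$. Along a subsequence, the pull-backs of $\nu_L$ by $p_L$ converge vaguely to a measure $\nu$ with bounded mass on unit balls. By Sobolev's inequality,
\begin{equation}\label{sob}
\int|f|^2d\nu=O(\|f\|_{H^m}^2).
\end{equation}

Take $\beta$ positive on $[0,1)$ and apply the M-Z inequalities to finite sums $\sum_ia_iL^{-m}K_L^\beta(\cdot,p_L(y_i))$. By the scaling limits of $K^\beta_L$ and $K_L^{\beta^2}$, and by \eqref{decay}, we obtain
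\begin{equation}\label{euclid}
\|f\|_2^2\leq\int|f|^2d\nu\leq\kappa\|f\|_2^2
\end{equation}
for $f=\sum_ia_ik_\beta(\cdot-y_i)$. These functions are dense among those with spectrum in $\B$, so by \eqref{sob} the inequalities hold for all of the latter.

In the open ball of radius $R$, the measure $\nu$ consists of at most $D''\dd|R\B|$ atoms. Pack this ball with translates of $(1+\eps')Q$. After translating $\nu$, we may assume that its restriction to $(1+\eps')Q$ consists of a set $\Lambda$ of at most $(D''+\eps')\dd(1+\eps')^mT^m$ atoms.

Choose a smooth $\chi\geq0$, independent of $T$, such that $\sum_{j\in\mathbb Z^m}\chi(\cdot+j)^2=1$ and such that $\chi(\cdot/T)$ is supported in $(1+\eps')Q$ and equals $1$ on $(1-\eps')Q$. Put $s_\lambda=T^{-m/2}\nu(\{\lambda\})^{1/2}\chi(\lambda/T)$. For
\[
f(y)=T^{-m/2}\chi(y/T)\sum_{\theta\in\Gamma,\ |\theta-t|\leq1-\eps'}a_\theta e^{i(\theta-t)\cdot y}
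\]
we have $\|f\|_2^2=\sum|a_\theta|^2$ and $\int|f|^2d\nu=\|\sum a_\theta v_\theta\|^2$. There are $O(T^m)$ terms and $\hat\chi$ decays rapidly, so the part of $f$ with spectrum outside $\B$ has $H^m$ norm $O(T^{-1})\|f\|_2$. Now \eqref{sob} and \eqref{euclid} give the required bounds after a dilation by $1-\eps'$.

In case (c) the atoms of $\nu$ have equal masses and are $m^{19/20}$-separated. We take $\Lambda_0=\Lambda\cap(1-\eps')Q$. The number of other points is at most $C_m\eps'T^m$.

(ii) Fix $D'<D''<D^+(\Z)$. Select $\lceil D''\dd|R\B|\rceil$ points of $\Z(L)$ in suitable balls $B(x_L,R/L)$. The numbers $L^mw_{Lj}$ are bounded, by \eqref{weyl}. Passing to a subsequence, we obtain points $\lambda\in R\B$ and weights $\nu_\lambda$ whose Gram matrix
\[
\mathcal G=\big(\sqrt{\nu_\lambda\nu_{\lambda'}}\,k(\lambda-\lambda')\big)
\]
lies between $1$ and $\kappa$. In particular the points are distinct. After a translation we may keep a subset $\Lambda\subset(1-\eps')Q$ of $\lceil(D''-\eps')\dd(1-\eps')^mT^m\rceil$ points. We restrict $\mathcal G$ to it and put $s_\lambda=T^{-m/2}\nu_\lambda^{1/2}$.

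If $\varrho\in C_c^\infty$ is a probability density, Poisson's formula gives
\[
\sum_{\theta\in\Gamma}(1_\B*\varrho)(\theta-t)\,v_\theta v_\theta^*=\int U_{t+y}\,\mathcal G\,U_{t+y}^*\,\varrho(y)\,dy+O_\varrho(T^{-1})
\]
in operator norm. Indeed, $n=O(T^m)$, and the remaining terms are values of a Schwartz function at distance at least $\eps'T$ from the origin. The integral lies between $1$ and $\kappa$. For small $\eps'$ there are two such densities with
\[
1_{(1-\eps')\B}\leq1_\B*\varrho_1\leq1_{(1+\eps')\B}\leq3\,(1_\B*\varrho_2).
\]
A dilation by $1+\eps'$ finishes the proof.
\end{proof}

\section{Beurling-Landau density}
Throughout this section $m$ is large and $\K=m^{c_0}$, where $c_0>0$ is a small absolute constant. We consider periodic systems with
\begin{equation}\label{standing}
\|G_t\|\leq\K\quad\text{for all }t,\qquad\K^{-1}\leq D,\sigma\leq\K.
\end{equation}
In particular $\|v_\theta\|^2\leq\K$. We write $x\lesssim y$ for $x\leq\K^Cy$, and $\delta$ stands for any bound of the form $\K^Cm^{-c}$. Here $c,C>0$ are absolute, may change from line to line, and do not depend on $c_0$. Only finitely many such bounds occur, and $c_0$ is chosen so that all of them are smaller than $\K^{-10}$. The notation $x\approx y$ means $|x-y|\leq\delta$.

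\subsection{The averaged Gram operator}
A family of $n\times n$ matrices $Y_t$ is \emph{covariant} if $Y_{t+\theta}=U_\theta Y_tU_\theta^*$ for $\theta\in\Gamma$. Let $\E$ be the mean over $t\in\R^m/\Gamma$, and put
\[
\tau(Y)=N^{-1}\E\tr Y_t,\qquad\|Y\|_2^2=\tau(Y^*Y).
\]
We use the same notation for matrices whose columns are indexed by $A_t$. For matrices, $\approx$ refers to the norm $\|\cdot\|_2$. The identity has $\tau(I)=D$ on $\mathbb C^n$ and $\tau(I)=1$ on $\ell^2(A_t)$.

Let $\ell_0=m^{1/5}$ and $\B_\ell=e^{\ell/m}\B$, so that $|\B_\ell|=e^\ell|\B|$.

\begin{lemma}\label{average}
There is a probability measure $\pi$ on $[\ell_0/4,\ell_0]$ such that the covariant family
\[
\Sigma_t=\int e^{-\ell}\sum_{\theta\in t+\B_\ell}v_\theta v_\theta^*\,d\pi(\ell)
\]
has the following properties.
\begin{enumerate}
\item[(i)] $\tau(\Sigma)=\sigma D$ and $0\leq\Sigma_t\leq\sup_u\|G_u\|+\delta$.
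\item[(ii)] $\|\Sigma_t-\Sigma_u\|\leq\delta$ whenever $|t-u|\leq2\ell_0/m$.
\item[(iii)] If the system is separated, then $\Sigma\approx\sigma I$.
\end{enumerate}
\end{lemma}

We call $X_t$ \emph{admissible} if $X_t=f(\Sigma_t)$, where $f$ is a real function on $[0,2\K]$ whose supremum norm and $\frac12$-H\"older seminorm $[f]$ are $\lesssim1$. Aleksandrov and Peller \cite{AP} proved that $\|f(A)-f(B)\|\leq C[f]\,\|A-B\|^{1/2}$ for Hermitian $A$ and $B$. Hence admissible families also satisfy (ii).

The key estimate is the following.

\begin{prop}\label{trace}
Let $X$ and $Z$ be admissible. Assume that $H_t=G_t-Z_t$ has an inverse $\Rs_t$ with $\|\Rs_t\|\lesssim1$ for all $t$. Put $W_t=V_t^*\Rs_tV_t$ and
\[
\mathcal Q=\tau(XHX\Rs)+\tau\big(\,[XZX-(X-1)\Sigma(X-1)]\,\Rs\big).
\]
\begin{enumerate}
\item[(i)] If $W_t\leq I$ for all $t$, then $\mathcal Q\leq1+\delta$.
\item[(ii)] If $W_t\geq I$ for all $t$, then $\mathcal Q\geq1-\delta$.
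\item[(iii)] If $Z=z>0$ is a constant and $H_t>0$ for all $t$, then $\mathcal Q\leq1+\delta$.
\end{enumerate}
\end{prop}

We first deduce Theorem \ref{main}. Proposition \ref{trace} is proved in Section \ref{sectrace}, and Lemma \ref{average} in Section \ref{sectech}.

\subsection{Proof of the main result}
The next lemma says that the spectrum reaches the Marchenko-Pastur edges.

\begin{lemma}\label{edges}
Assume \eqref{standing} and let $a,b\in[\K^{-1},\K]$. Each hypothesis below is required for all $t$.
\begin{enumerate}
\item[(i)] If $G_t\leq b$, then $\sqrt\sigma(1+\sqrt D)\leq\sqrt b+1/\K$.
\item[(ii)] If $G_t\geq a$, then $\sqrt a\leq\sqrt\sigma(1-\sqrt D)+1/\K$.
\item[(iii)] If $a\leq V_t^*V_t\leq b$, then $D\geq(1+\sqrt{a/b})^2-1/\K$. If the system is also separated, then $\sqrt a\leq\sqrt\sigma(\sqrt D-1)+1/\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=\K^{-10}$. If $H$ is positive or negative definite, with eigenvalues $h_i$, and $X$ is Hermitian, then in an eigenbasis of $H$
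\begin{equation}\label{definite}
\tr(XHXH^{-1})=\frac12\sum_{i,j}|X_{ij}|^2\Big(\frac{h_i}{h_j}+\frac{h_j}{h_i}\Big)\geq\tr X^2.
\end{equation}

(i) Take $Z=z=b+\mu$, so that $\Rs<0$ and $W\leq0$. The function
\[
F(s)=\frac s{(\sqrt z-\sqrt s)^2}=\sum_{j\geq2}(j-1)(s/z)^{j/2}
\]
is convex on $[0,z)$. Let $F_1$ be its tangent line at $\sigma\leq b$, and let $f=\max(F_1,0)^{1/2}$. Then $zf(s)^2\leq(1+f(s))^2s$ for every $s\geq0$. For $s<z$ this follows from $f^2\leq F$, and for $s\geq z$ it is obvious.

With $X=-f(\Sigma)$, the second term of $\mathcal Q$ is therefore nonnegative. By \eqref{definite} and Proposition \ref{trace}(i),
\[
DF(\sigma)=\tau(F_1(\Sigma))\leq\tau(X^2)\leq1+\delta.
\]
Thus $\sqrt{\sigma D}\leq\sqrt z-\sqrt\sigma+\delta$, which gives (i).

(ii) Take $Z=z=a-\mu$, so that $\Rs>0$. The same function $F$ equals $\sum_{j\geq0}(j+1)(z/s)^{j/2}$ on $(z,\infty)$ and is convex there. Let $F_1$ be its tangent line at $\sigma\geq a$, and let $f=\max(F_1,1)^{1/2}$. Then $zf(s)^2\geq(f(s)-1)^2s$ for every $s\geq0$. For $s>z$ this follows from $1\leq f^2\leq F$, and for $s\leq z$ it is obvious.

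With $X=f(\Sigma)$, Proposition \ref{trace}(iii) and \eqref{definite} give $DF(\sigma)\leq1+\delta$ as before. Thus $\sqrt{\sigma D}\leq\sqrt\sigma-\sqrt z+\delta$.

(iii) Let $Z$ be admissible with $\mu^2\leq Z_t\leq a-\mu$. By Weyl's inequalities, $H_t$ has $\#A_t$ eigenvalues not smaller than $\mu$, and the others are at most $-\mu^2$. Hence $\|\Rs_t\|\leq\mu^{-2}$ and $\tau(\Rs)\leq1/\mu$. Moreover $V_t^*Z_t^{-1}V_t>I$, so
\[
I-W_t=(I-V_t^*Z_t^{-1}V_t)^{-1}<0.
\]
For $0\leq q\lesssim1$, Proposition \ref{trace}(ii) with the scalar $X=1/(1+q)$ gives
\begin{equation}\label{sampling}
D+\tau\big((Z-q^2\Sigma)\Rs\big)\geq(1+q)^2-\delta.
\end{equation}

First take $Z=q^2\Sigma+\mu^2$ with $q^2=(a-2\mu)/(b+\delta)$, where $\delta$ is the bound in Lemma \ref{average}(i). The trace in \eqref{sampling} is then at most $\mu$, and the first assertion follows.

If the system is separated, take $Z=a-\mu$ and $q^2=(a-\mu)/\sigma$. The trace is then $\approx0$ by Lemma \ref{average}(iii), and the second assertion follows.
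\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Comparing ranks in Proposition \ref{reduction} gives $D^+\leq1$ in case (a) and $D^-\geq1$ in cases (b) and (c). This settles the theorem when $m$ is bounded, and also when $\kappa>\K/8$, because $\Theta(\kappa)\geq1-4\kappa^{-1/2}$. The conclusions are also trivial if $D^+\leq8/\K$ in (a), or if $D^-\geq\K/8$ in (b) and (c). In the remaining cases, for $D'$ close to the density, the systems given by Proposition \ref{reduction} satisfy \eqref{standing}. Put $\varepsilon=2/\K$.

In case (a), apply Lemma \ref{edges}(ii) to the system, and Lemma \ref{edges}(i) to its dilation by $1-m^{-2}$. The dilation changes $D$ and $\sigma$ by factors $1+O(1/m)$. We obtain
\[
1-\varepsilon\leq\sqrt\sigma(1-\sqrt D),\qquad\sqrt\sigma(1+\sqrt D)\leq\sqrt\kappa+\varepsilon.
\]
Eliminating $\sigma$ gives $\sqrt D(\sqrt\kappa+1)\leq\sqrt\kappa-1+2\varepsilon$. Hence $D'\leq D\leq\Theta(\kappa)+O(\varepsilon)$.

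Case (b) is the first assertion of Lemma \ref{edges}(iii). In case (c), its second assertion and Lemma \ref{edges}(i) give
\[
1-\varepsilon\leq\sqrt\sigma(\sqrt D-1),\qquad\sqrt\sigma(\sqrt D+1)\leq\sqrt\kappa+\varepsilon.
\]
Hence $\sqrt\kappa+1\leq\sqrt D(\sqrt\kappa-1+2\varepsilon)$, and so $1/D'\leq1/D\leq\Theta(\kappa)+O(\varepsilon)$. In each case we conclude by letting $D'$ tend to the density.
\end{proof}

\begin{remark}
In parts (i) and (ii) of Lemma \ref{edges}, a non-scalar $X$ compensates for the fact that $\Sigma$ need not be scalar. In part (iii) the matrix $H$ is indefinite and \eqref{definite} is not available. This is the only reason for the extra hypothesis in Theorem \ref{main}(c).
\end{remark}

\subsection{Trace estimate}\label{sectrace}
From now on $\E$ also includes an average over $\ell$ with law $\pi$. Given $t$, $\ell$ and $\theta\in A_t$, we move the centre of the ball away from $\theta$, to the point
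\[
u=\theta+e^{\ell/m}(t-\theta).
\]
Note that $|t-u|\leq2\ell_0/m$. For a quantity $F=F(\theta,u,\ell)$ that is invariant when $\theta$ and $u$ are translated by the same element of $\Gamma$, write $\langle F\rangle=N^{-1}\E\sum_{\theta\in A_t}F$. Unfolding the sum into an integral over $\B$ and dilating, we get
\begin{equation}\label{transport}
\langle F\rangle=\frac1N\,\E_u\int e^{-\ell}\sum_{\theta\in u+\B_\ell}F(\theta,u,\ell)\,d\pi(\ell),
\end{equation}
where $\E_u$ is the mean over $u\in\R^m/\Gamma$. In particular, for covariant $Y$,
\begin{equation}\label{population}
\langle v_\theta^*Y_uv_\theta\rangle=\tau(\Sigma Y),\qquad\langle1_{\theta\in A_u}\rangle\leq e^{-\ell_0/4}.
\end{equation}

Put $\rho(\xi,\theta)=(\xi-t)\cdot(\theta-t)$. The following lemma is proved in Section \ref{sectech}. It says that $\theta$ hardly interacts with the frequencies that enter the ball, and that among those that leave, it interacts only with its neighbours.

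\begin{lemma}\label{decouple}
Let $Y$ be covariant with $\|Y_u\|\lesssim1$, and let $p(\xi,\theta)=|v_\xi^*Y_uv_\theta|^2$. Then
\[
\Big\langle\sum_{\xi\in A_u\setminus A_t}p\Big\rangle\leq\delta,\qquad
\Big\langle\sum_{\xi\in A_u\cap A_t}\rho^2p\Big\rangle\leq\delta,\qquad
\Big\langle\sum_{\xi\in A_t\setminus A_u}(1-\rho)p\Big\rangle\leq\delta.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{trace}]
For $\theta\in A_t$ let $\psi_\theta=\Rs_u(X_u-1)v_\theta$. Let $\Psi$ be the matrix with columns $\psi_\theta$. Define matrices on $\ell^2(A_t)$ by
\[
\Phi(\xi,\theta)=1_{\xi\notin A_u}\,v_\xi^*\psi_\theta,\qquad J=I-\Phi,
\]
where $u$ is the centre attached to $\theta$. The columns of $\Psi$, $\Phi$ and $J$ have norms $\lesssim1$. We use Lemma \ref{decouple} with $Y=\Rs(X-1)$.

\smallskip
\emph{Step 1: an identity for $\mathcal Q$.} Comparing $H_t$ with $H_u$, we find
\begin{equation}\label{column}
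H_t\psi_\theta=(X_u-1)v_\theta+V_t\Phi e_\theta-\sum_{\xi\in A_u\setminus A_t}v_\xi v_\xi^*\psi_\theta-(Z_t-Z_u)\psi_\theta,
\end{equation}
where $e_\theta$ is the coordinate vector. The last two terms have mean square at most $\delta$, by the first estimate of Lemma \ref{decouple} and by admissibility. Since also $\|X_t-X_u\|\leq\delta$, we obtain
\begin{equation}\label{XV}
XV\approx H\Psi+VJ.
\end{equation}
Therefore
\[
\tau(XGX\Rs)=\tau\big((XV)^*\Rs XV\big)\approx\tau(\Psi^*H\Psi)+2\operatorname{Re}\tau(\Psi^*VJ)+\tau(J^*WJ).
\]
By \eqref{column} and \eqref{population},
\[
\tau(\Psi^*H\Psi)\approx\tau\big((X-1)\Sigma(X-1)\Rs\big)+\|\Phi\|_2^2.
\]
The matrices $V^*\Psi$ and $\Phi$ agree on the support of $J$, except in the columns with $\theta\in A_u$. So \eqref{population} gives $\tau(\Psi^*VJ)\approx\tau(\Phi^*J)$. As $\Phi+J=I$, we have $\|\Phi\|_2^2+2\operatorname{Re}\tau(\Phi^*J)=1-\|J\|_2^2$. Writing $G=H+Z$, we arrive at
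\begin{equation}\label{identity}
\mathcal Q\approx1-\tau\big(J^*(I-W)J\big).
\end{equation}
This proves (i) and (ii).

In case (iii) the matrix $I-W$ can be indefinite. We shall show that $J$ only sees the part of $I-W$ near the diagonal, and that this part is essentially positive.

\smallskip
\emph{Step 2: localization.} For a matrix $A$ on $\ell^2(A_t)$, let $\Sc(A)$ have entries $\rho(\xi,\theta)A(\xi,\theta)$. Then $\Sc(A)=\sum_{i=1}^ma_iAa_i$, where $a_i$ is multiplication by the $i$-th coordinate of $\xi-t$, and $\sum a_i^2\leq I$. So $\Sc$ preserves positivity and is a contraction in operator norm. It is also a self-adjoint contraction for $\|\cdot\|_2$.

The last two estimates of Lemma \ref{decouple}, together with $\langle1-|\theta-t|^2\rangle=2/(m+2)$, give
\[
\Sc(V^*\Psi)\approx\Phi,\qquad\Big\langle\sum_\xi(1-\rho)|J(\xi,\theta)|^2\Big\rangle\leq\delta.
\]
Both $(1-\rho)^2$ and $|\xi-\theta|^2$ are at most $2(1-\rho)$. Hence $\Sc(J)\approx J$ and $\sum_i\|Ja_i-a_iJ\|_2^2\leq\delta$. Now
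\[
\Sc(WJ)-\Sc(W)J=\sum_ia_iW(Ja_i-a_iJ),
\]
and the block row $(a_1W,\dots,a_mW)$ has norm at most $\|W\|\lesssim1$. Thus $\Sc(WJ)\approx\Sc(W)J$.

Put $\mathcal N=I-\Sc(W)$. We have $\tau(J^*WJ)\approx\tau(\Sc(J)^*WJ)=\tau(J^*\Sc(WJ))$, and therefore
\begin{equation}\label{local}
\tau\big(J^*(I-W)J\big)\approx\tau(J^*\mathcal NJ).
\end{equation}
Multiplying \eqref{XV} by $V^*\Rs$ and applying $\Sc$, we also get
\begin{equation}\label{inverse}
\mathcal NJ\approx I-\Sc(V^*\Rs XV).
\end{equation}

\smallskip
\emph{Step 3: $\mathcal N$ has few negative eigenvalues.} For $z'\in[-\K,z]$ let $\mathcal N_{z'}$ be the matrix $\mathcal N$ obtained with $Z=z'$. It does not depend on $X$, and the resolvents $(G_t-z')^{-1}$ have norms $\lesssim1$. Apply \eqref{inverse} with $Z=z'$ and $X=0$. We get matrices $J_{z'}$ with
\[
\|J_{z'}\|_2\lesssim1,\qquad\|\mathcal N_{z'}J_{z'}-I\|_2\leq\delta_0,
\]
where $\delta_0=\K^Cm^{-c}<1/2$ does not depend on $z'$. If $P_{z'}$ is the spectral projection of $\mathcal N_{z'}$ for $[0,\delta_0]$, then
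\[
\tau(P_{z'})^{1/2}=\|P_{z'}\|_2\leq\|P_{z'}\mathcal N_{z'}J_{z'}\|_2+\delta_0\lesssim\delta_0.
\]

For fixed $t$, the ordered eigenvalues of $\mathcal N_{z'}$ are Lipschitz functions of $z'$ with constant $\lesssim1$. At $z'=-\K$ they are at least $1/2$, because $V_t^*(G_t+\K)^{-1}V_t\leq1/2$. So an eigenvalue that is negative at $z'=z$ lies in $[0,\delta_0]$ for a set of $z'$ of measure at least $\K^{-C}\delta_0$. If $P_-$ is the projection onto the negative spectrum of $\mathcal N=\mathcal N_z$, it follows that
\[
\tau(P_-)\lesssim\frac1{\delta_0}\int_{-\K}^z\tau(P_{z'})\,dz'\lesssim\delta_0.
\]

We now return to the given $X$. The right side of \eqref{inverse} has operator norm $\lesssim1$, so $\|P_-\mathcal NJ\|_2\leq\delta$. Consequently
\[
\tau(J^*\mathcal NJ)\geq\tau(J^*P_-\mathcal NJ)\geq-\delta.
\]
Together with \eqref{identity} and \eqref{local}, this proves (iii).
\end{proof}

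\subsection{Technical results}\label{sectech}
Both lemmas rest on one geometric fact. Let $\eta=3\sqrt{\ell_0/m}=3m^{-2/5}$ and let $e$ be a unit vector. If $x\in\B_{3\ell_0}$ and $x\cdot e\geq\eta$, then
\[
|x-\eta e|^2\leq e^{6\ell_0/m}-\eta^2\leq1.
\]
Thus two translates of $\B$ cover all of the much larger set $\B_{3\ell_0}$, apart from a thin slab. By \eqref{standing}, for every $u$,
\begin{equation}\label{caps}
\sum_{\theta\in u+\B_{3\ell_0},\ |(\theta-u)\cdot e|\geq\eta}v_\theta v_\theta^*\leq2\K.
\end{equation}

\begin{proof}[Proof of Lemma \ref{average}]
Let $\gamma$ be the centred Gaussian measure with covariance $\ell_0m^{-2}I$. The function $\omega_0=1_\B*\gamma$ is radial and nonincreasing, and has integral $|\B|$. So $\omega_0=\int e^{-\ell}1_{\B_\ell}\,d\pi_0(\ell)$ for a probability measure $\pi_0$ on $\R$.

Equivalently, let $x,x'$ be uniform in $\B$, let $y$ have law $\gamma$ and $\ell$ have law $\pi_0$, all independent. Then $x+y$ and $e^{\ell/m}x'$ have the same law. The variable
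\[
\tfrac m2(|x+y|^2-1)=\tfrac m2(|x|^2-1)+m\,x\cdot y+\tfrac m2|y|^2
\]
differs from $\ell_0/2$ by $O(\sqrt{\ell_0})$ in $L^2$, and $-m\log|x'|$ is a standard exponential variable. Chebyshev's inequality gives $\pi_0([\ell_0/3,\ell_0])\geq1-C/\ell_0$.

Let $\ell_1$ have law $\pi_0$ conditioned on $[\ell_0/3,\ell_0]$, and let $\zeta$ be independent of it and uniform in $[0,m^{-1/10}]$. We define $\pi$ as the law of $\ell_1-\zeta$. Put $h(x)=m\log_+|x|$ and $\omega=\int e^{-\ell}1_{\B_\ell}\,d\pi$, so that $\Sigma_t=\sum_\theta\omega(\theta-t)v_\theta v_\theta^*$. Since $\omega(x)$ is the expectation of $e^{\zeta-\ell_1}1_{h(x)\leq\ell_1-\zeta}$, integrating first in $\zeta$ gives
\begin{gather}
\omega\leq(1+Cm^{-1/10})\,\omega_0,\label{dom}\\
|\omega(x)-\omega(x')|\leq Cm^{1/10}\,|h(x)-h(x')|\,\big(\omega_0(x)+\omega_0(x')\big).\label{lip}
\end{gather}
Let $\Sigma_t^0=\sum_\theta\omega_0(\theta-t)v_\theta v_\theta^*=\int G_{t+y}\,d\gamma(y)$. We have $\tau(\Sigma)=\tau(\Sigma^0)=\sigma D$, because $\omega$ and $\omega_0$ have integral $|\B|$ and $\|v_\theta\|$ is constant. With \eqref{dom}, this proves (i).

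For (ii), let $e$ be the direction of $t-u$, and put $x=\theta-u$ and $x'=\theta-t$. Only frequencies with $x\in\B_{3\ell_0}$ contribute to $\Sigma_t-\Sigma_u$. By \eqref{caps} and $\omega\leq e^{-\ell_0/4}$, those with $|x\cdot e|\geq\eta$ contribute at most $2\K e^{-\ell_0/4}$ to the norm. For the others $\big||x|^2-|x'|^2\big|\leq C\eta\ell_0/m$, so $|h(x)-h(x')|\leq Cm^{-1/5}$. By \eqref{lip} they contribute at most $Cm^{-1/10}\|\Sigma^0_t+\Sigma_u^0\|\leq\delta$.

For (iii), note that $(1+Cm^{-1/10})\Sigma^0-\Sigma$ is positive, has norm $\lesssim1$, and has normalized trace $\tau$ at most $\delta$. Hence $\Sigma\approx\Sigma^0$.

As a function of $t$, the $(\lambda,\lambda')$ entry of $G_t$ has a Fourier series with frequencies $y\in\lambda-\lambda'+T\mathbb Z^m$. Passing to $\Sigma^0_t$ multiplies the coefficient at $y$ by $\exp(-\ell_0|y|^2/2m^2)$. For $\lambda,\lambda'\in\Lambda_0$, the zero frequency occurs only on the diagonal, with a common coefficient $\sigma_0\leq\K$. At all other frequencies the multiplier is at most $\exp(-m^{1/10}/8)$. By Parseval's identity, the $\Lambda_0\times\Lambda_0$ block of $\Sigma^0-\sigma_0I$ is $\approx0$. The at most $N/m$ remaining rows and columns contribute at most $C\K m^{-1/2}$ to $\|\cdot\|_2$. So $\Sigma\approx\sigma_0I$. Finally, $\sigma I$ is the scalar matrix closest to $\Sigma$.
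\end{proof}

\begin{proof}[Proof of Lemma \ref{decouple}]
Put $x=\xi-u$, $y=\theta-u$ and $\alpha=1-e^{-\ell/m}\leq\ell_0/m$. Then $\xi-t=x-\alpha y$ and $\theta-t=(1-\alpha)y$. For the pairs under consideration $|x|,|y|\leq2$, and
\begin{equation}\label{geometry}
|\xi-t|^2=|x|^2-2\alpha\,x\cdot y+\alpha^2|y|^2,\qquad\rho=x\cdot y+O(\alpha).
\end{equation}
We also have $\sum_{\xi\in A_t}p(\xi,\theta)\lesssim1$ for each $\theta$.

\smallskip
\emph{Pairs with $|x\cdot y|<2\eta$.} Here $\rho^2\leq C\eta^2$, which takes care of the second sum. In the other two sums, $\xi$ belongs to exactly one of $A_t$ and $A_u$. By \eqref{geometry}, $x$ then lies in the fixed shell
\[
\Omega=\big\{x:\big||x|^2-1\big|\leq C\eta\ell_0/m\big\},\qquad|\Omega|\leq Cm^{-1/5}|\B|.
\]
Use \eqref{transport} and sum first over $\theta$. These pairs contribute at most
\[
\frac2N\,\E_u\sum_{\xi\in u+\Omega}v_\xi^*Y_u\Sigma_uY_u^*v_\xi\lesssim\frac{|\Omega|}{|\B|}\leq\delta.
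\]

\smallskip
\emph{Pairs with $|x\cdot y|\geq2\eta$.} For fixed $u$ and $\xi$, the sum of $p(\xi,\theta)$ over these $\theta$ is $\lesssim1$, by \eqref{caps} with $e=x/|x|$. The mean number of $\xi\in u+\B_{\ell'}$ is $e^{\ell'}N$. So by \eqref{transport}, for any function $\ell'$ of $\ell$, the pairs with $x\in\B_{\ell'}$ contribute
\begin{equation}\label{gain}
\lesssim\int e^{\ell'-\ell}\,d\pi(\ell).
\end{equation}
The choice $\ell'=0$ finishes the first two sums.

In the third sum, the pairs with $\rho>1-m^{-1/10}$ contribute at most $\delta$, because of the factor $1-\rho$. For the other pairs we use $|\xi-t|\leq1$ to write
\[
|x|^2=|\xi-t|^2+\frac{2\alpha\rho}{1-\alpha}+\alpha^2|y|^2\leq1+\frac{2\ell}m\big(1-m^{-1/10}\big)+\frac{C\ell^2}{m^2}.
\]
Thus $x\in\B_{\ell'}$ with $\ell'=\ell(1-m^{-1/10})+1$. By \eqref{gain}, their contribution is $\lesssim\exp(-m^{1/10}/4)$.
\end{proof}

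\end{document}
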